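\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\H{\mathcal{H}}
\def\A{\mathcal{A}}
\def\gl{\mathfrak{gl}}
\def\n{\mathbf{n}}
\def\tb{\mathit{tb}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}

\begin{document}

\title[HOMFLY-PT homology in $\#^k S^1\times S^2$]{HOMFLY-PT homology in connected sums of $S^1\times S^2$ and Legendrian links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilmer and Zhong extended the HOMFLY-PT polynomial to links in connected sums of $S^1\times S^2$. For a single summand, Lavrov and Rutherford computed this invariant using Legendrian knot theory. We categorify it for any number of summands. Given a null-homologous link $L$, we replace each summand by many full twists. We prove that the triply graded homology of the resulting link in $S^3$ stabilizes in each $a$-degree, and that the limit is an invariant of $L$. As an application, we obtain an estimate for the Thurston-Bennequin number which refines both the polynomial estimate and the slice-Bennequin inequality.
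\end{abstract}

\maketitle

\section{Introduction}

This paper extends the triply graded homology of Khovanov and Rozansky from links in $S^3$ to null-homologous links in $Y_k=\#^kS^1\times S^2$. We need some notation to state the result.

All links are oriented. The HOMFLY-PT polynomial of $K\subset S^3$ is determined by $aP_{K_+}-a^{-1}P_{K_-}=zP_{K_0}$ and by the value $(a-a^{-1})/z$ on the unknot. Put $v=a^{-1}$ and $z=q^{-1}-q$. The unreduced rational {\it HOMFLY-PT homology} $\H(K)$ of \cite{KR2} is graded so that
\[
\sum_{h,i,j}(-1)^hq^iv^j\dim\H^{h,i,j}(K)=P_K .
\]

At the level of polynomials, the passage to $Y_k$ is due to Gilmer and Zhong.

\begin{theorem}[\cite{GZ1,GZ2}]\label{thm:GZ}
Over $\Q(a,q)$, the HOMFLY-PT skein module of $Y_k$ is one-dimensional and is spanned by the empty link.
\end{theorem}

So there is a unique skein invariant $f$ of framed links with $f(\emptyset)=1$. It vanishes on homologically non-trivial links. A null-homologous framed link has a total self-linking number $w(L)$, and $\widetilde F_L=a^{-w(L)}f(L)$ is independent of the framing. For $k=1$, Lavrov and Rutherford \cite{LR} evaluated $f$ in terms of ruling polynomials. They deduced that $\widetilde F_L$ is a Laurent polynomial in $a$ and $z$, and that it bounds the Thurston-Bennequin number.

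\begin{definition}
Present $Y_k$ as $0$-surgery on an unlink $c=c_1\cup\dots\cup c_k$ bounding disjoint disks $D_1,\dots,D_k$, and isotope $L$ into $S^3\setminus c$. For $\n=(n_1,\dots,n_k)$, let $L(\n)\subset S^3$ be the result of adding $n_p$ left-handed full twists to the strands passing through $D_p$, for each $p$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $L\subset Y_k$ be null-homologous.
\begin{enumerate}
\item There is a constant $C$ with the following property. If $j<2n-C$ or $h>C-2n$, then $\H^{h,i,j}(L(\n))$ is the same, up to isomorphism, for all $\n$ with $\min_p n_p\geq n$. Denote the stable value by $\H^{h,i,j}(Y_k,L)$.
\item The triply graded vector space $\H(Y_k,L)$ depends, up to isomorphism, only on the oriented diffeomorphism type of the pair $(Y_k,L)$. If $L$ lies in a ball, it is the usual HOMFLY-PT homology.
\item $\H(Y_k,L)$ vanishes for $j\ll0$, and
\[
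\sum_{h,i,j}(-1)^hq^iv^j\dim\H^{h,i,j}(Y_k,L)
\]
is the expansion of $\widetilde F_L$ as a Laurent series in $v$.
\end{enumerate}
\end{theorem}

Let $j_{\min}(L)$ be the least $j$ in which $\H(Y_k,L)$ is non-zero. Part (3) gives $j_{\min}(L)\leq-\deg_a\widetilde F_L$, so the next theorem contains the estimate of \cite{LR}.

\begin{theorem}\label{thm:Leg}
Let $L$ be a null-homologous Legendrian link in $Y_k$ with its tight contact structure. Let $\Sigma\subset\natural^kS^1\times B^3$ be a smooth oriented surface with $\partial\Sigma=L$ and no closed components. Then
\[
\tb(L)+|r(L)|\ \leq\ j_{\min}(L)\ \leq\ -\chi(\Sigma).
\]
In particular, $\H(Y_k,L)$ is never zero. When $k=1$, the part of $\H(Y_1,L)$ in degree $j=\tb(L)$ has Euler characteristic equal to the $2$-graded ruling polynomial $R^2_L(z)$.
\end{theorem}

The inequality between the two outer terms is a case of the slice-Bennequin inequality of Lisca and Mati\'c \cite{LM}. It was reproved with Khovanov homology in \cite{MMSW}.

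The closest earlier work is that of Rozansky \cite{Ro} and Willis \cite{Wi}, who extended Khovanov homology to $Y_k$. The use of infinite twists, and of a projector onto split diagrams, is taken from them. Corollary \ref{cor:Kh} compares the two theories. Their arguments do not apply to $\H$ directly. The standard construction of $\H$ requires a braid diagram, while the strands through $D_p$ run in both directions. We therefore work with $\gl_N$ homology, prove estimates that are uniform in $N$, and return to $\H$ through Rasmussen's spectral sequences \cite{Ra}. In other directions, Rose and Tubbenhauer \cite{RT} defined a triply graded homology for braid closures in handlebodies, and Ballinger and Conners \cite{BC} have recently treated oriented tangles. We use neither construction.

We do not prove functoriality for cobordisms. Nor do we address the question in \cite{LR} for contact manifolds other than $Y_k$.

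Section 2 collects the facts about link homology that we need. Section 3 studies the complex of a full twist and the projector that approximates it. Theorem \ref{thm:main} is proved in Section 4, which ends with an example. Section 5 treats Legendrian links.

\section{Background on link homology}

Tangles are composed from right to left, and $\boxtimes$ denotes juxtaposition. For a sequence $\epsilon$ of up and down arrows, $\Theta_\epsilon$ is the left-handed full twist on strands oriented by $\epsilon$. Let $\epsilon_m$ consist of $m$ up arrows followed by $m$ down arrows. A link $L\subset S^3\setminus c$ is null-homologous in $Y_k$ exactly when its linking number with each $c_p$ is zero. In that case we may arrange that the strands through each $D_p$ are oriented by some $\epsilon_m$.

\subsection{Links in $Y_k$}\label{sec:moves}
Two links in $S^3\setminus c$ are isotopic in $Y_k$ if and only if they are related by isotopies in $S^3\setminus c$ and band sums with longitudes of the $c_p$. After a finger of $L$ is pushed along the band, a band sum takes the following form.

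\smallskip
\noindent{\it Move A.} A strand $\epsilon'$ running beside the bundle $\epsilon$ through $D_p$ is wrapped once around that bundle. That is, we insert the braid $\Theta_{\epsilon'\epsilon}(1\boxtimes\Theta_\epsilon)^{-1}$ or its inverse.
\smallskip

By Laudenbach \cite{La}, the orientation preserving mapping class group of $Y_k$ is generated by twists about the $k$ standard spheres and by lifts of the Nielsen generators of the outer automorphism group of $\pi_1Y_k$. Permuting or inverting generators of $\pi_1Y_k$ does not affect $L(\n)$ beyond relabeling $\n$. The other generators give two more moves.

\smallskip
\noindent{\it Move B.} Insert a full twist in the bundle through $D_p$.

\noindent{\it Move C.} Suppose the bundles $\epsilon'$ and $\epsilon$ through $D_{p'}$ and $D_p$ lie side by side. Replace $c_{p'}$ by a circle surrounding both bundles.

\subsection{The $\gl_N$ complexes}\label{sec:glN}
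We use the description of $\gl_N$ homology \cite{KR1} by webs and foams \cite{MSV,QR,RW,ETW}, over $\Q$. A {\it diagram} may contain crossings and copies of the web $B$, in which two parallel strands merge into a thick edge and split again. We use the same symbol for a diagram and its complex. The letters $q$ and $t$ denote quantum and homological shifts, and in this setting $v=q^N$. If $I$ is a pair of parallel strands, the two crossings are
\begin{equation}\label{eq:cross}
X_+=(vt^{-1}B\to vq^{-1}I),\qquad X_-=(v^{-1}qI\to v^{-1}tB).
\end{equation}
The complex of a tangle is an isotopy invariant up to homotopy equivalence, and complexes glue as the diagrams do. A closed web evaluates to a graded vector space. The homology $H_N(K)$ of a link has Euler characteristic $P_K|_{v=q^N}$. Each point of a strand carries a {\it dot} operator $x$ of quantum degree $2$, and moving the point along the strand changes $x$ by a homotopy.

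Say that a complex is {\it built from} a list of complexes if it is homotopy equivalent to one having a finite filtration with these quotients. Eliminating $B$ from (\ref{eq:cross}) shows that
\begin{equation}\label{eq:skein}
X_+\ \text{ is built from }\ v^2t^{-2}X_-,\quad vq^{-1}I,\quad vqt^{-1}I .
\end{equation}

There is an equivariant version of the theory over $R=\Q[y_1,\dots,y_N]$, with $\deg y_l=2$. Setting $y_l=0$ recovers the theory above. We need three facts about it.

\begin{itemize}
\item[(E1)] Morphism spaces between webs are free $R$-modules \cite{RW}.
\item[(E2)] Over the fraction field of $R$, dots are diagonalizable with eigenvalues, or {\it colors}, $y_1,\dots,y_N$. The summand of a web in which two edges entering a thick edge have equal colors is zero \cite{RoW,ETW}.
\item[(E3)] Let $\beta$ be a braid through which a box on some of its strands can be slid by an isotopy. For a braid $T$ in the box, let $\sigma_T:\beta T\to T\beta$ be the resulting homotopy equivalence. These maps are compatible with composition of braids. Up to homotopy, they commute with all chain maps between the complexes of two such braids, of any bidegree.
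\end{itemize}

Fact (E3) is the naturality of the braiding from \cite[Sections 5 and 6]{MWW1}. A chain map $T\to T'$ is a class in the homology of the closure of $T^{-1}T'$, and the two composites to be compared are given by isotopic lasagna diagrams with this class as input. The invariance of lasagna diagrams in the equivariant theory is \cite[Theorems 2.1 and 2.2]{MWW2}.

\subsection{Passing to large $N$}
Mark one point on each component of a link $K$, and fix $e\geq1$. Tensor the $\gl_N$ complex with the Koszul complex $(q^{2e}t^{-1}\xrightarrow{\,x^e\,}1)$ of each marked point, and call the homology $H_{N,e}(K)$. This is a link invariant, because moving a marked point changes $x^e$ by a homotopy commuting with the other dots.

\begin{lemma}\label{lem:largeN}
Fix $K\subset S^3$ and $(h,i,j)$. For all sufficiently large $e$, and all $N$ sufficiently large in terms of $e$,
\[
\H^{h,i,j}(K)\cong H_{N,e}^{h,\,i+Nj}(K).
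\]
\end{lemma}

\begin{proof}
Write $K$ as a closed braid. Then $\H(K)$ is the homology of a bounded complex $(\mathcal C,d)$ of finitely generated modules over the polynomial ring in the edge variables. Variables on the same component act homotopically. Rasmussen \cite[Section 5]{Ra} (see also \cite{Wu}) gives a second differential $d_N$ on $\mathcal C$, of degree $(1,2N,-2)$. It is linear over the edge variables and anticommutes with $d$. The homology $H(\mathcal C,d_N)$ is concentrated in one Hochschild degree, and with the differential $d$ it is the $\gl_N$ complex. This gives a spectral sequence
\begin{equation}\label{eq:ss}
\H(K)\Longrightarrow H_N(K)
\end{equation}
whose $l$-th differential has degree $(1,2lN,-2l)$. In it, the degree $(h,i,j)$ contributes to $(h,i+Nj)$.

Now tensor $\mathcal C$ with the Koszul complexes, counting their differentials as part of $d$, and call the $d$-homology $\H_e(K)$. The same argument gives a spectral sequence from $\H_e(K)$ to $H_{N,e}(K)$. Every edge variable acts nilpotently on $\H_e(K)$, so this space is finite-dimensional. For large $N$ the differentials therefore vanish, and $i+Nj$ determines $(i,j)$ among the degrees in question. Finally, $\mathcal C$ is bounded below in $i$, so $\H_e^{h,i,j}(K)=\H^{h,i,j}(K)$ for large $e$.
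\end{proof}

\section{Full twists and the Rozansky projector}

\subsection{Depth}
For a diagram $T$, let $w(T)$ be the writhe and $n_-(T)$ the number of negative crossings. Let $s(T)$ be the number of closed circles that remain when every crossing and every copy of $B$ is replaced by $I$.

\begin{definition}
A {\it term} is a shifted diagram $v^\alpha q^bt^\gamma T$, where $T$ and the integers $\alpha,b,\gamma$ are independent of $N$. Its {\it depth} is
\[
\min\{\alpha+w(T)-s(T),\ -\gamma-n_-(T)\}.
\]
\end{definition}

When terms are glued, the depth of the result is at least the sum of their depths minus the number of points at which they are glued.

\begin{lemma}\label{lem:depth}
A closed term of depth $d$ is supported in homological degrees at most $-d$. It is supported in quantum degrees at least $Nd-c$, where $c$ is independent of $N$.
\end{lemma}

\begin{proof}
The first claim is clear from (\ref{eq:cross}). The chain groups are sums of copies of $v^{\alpha+w(T)}\Gamma$, shifted by powers of $q$ and $t$ independent of $N$. Here $\Gamma$ is a closed web with $s(\Gamma)=s(T)$.

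On Euler characteristics, (\ref{eq:cross}) gives $B=q^{-1}I-v^{-1}X_+$. Hence the graded dimension of $\Gamma$ is a fixed $\Z[q^{\pm1}]$-linear combination of polynomials $v^{-w(K)}P_K$, where $K$ runs over link diagrams with $s(K)=s(T)$. By Morton's inequality \cite{Mo}, each of these involves only powers $v^j$ with $j\geq-s(T)$. Now put $v=q^N$.
\end{proof}

\subsection{Decomposing the full twist}
Write $\Theta_m=\Theta_{\epsilon_m}$. A term from $\epsilon_m$ to itself is {\it split} if its diagram is a composite $T_1T_2$, with $T_2$ a tangle from $\epsilon_m$ to the empty sequence.

\begin{lemma}\label{lem:twist}
There is a constant $C_m$ such that, for every $n\geq0$, the complex $\Theta_m^n$ is built from a finite list of terms independent of $N$. All of them have depth at least $-C_m$. Each one is split or has depth at least $2n-C_m$.
\end{lemma}

\begin{proof}
For $m=0$ the empty diagram is split. Let $m\geq1$, and let $\Delta$ be the braid which twists the up strands and the down strands separately. It has $2m(m-1)$ crossings, all negative. The braid $\Theta_m$ is $\Delta$ composed with a double crossing of the two bundles. This double crossing has $2m^2$ positive crossings, and changing $m^2$ of them makes it trivial.

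Apply (\ref{eq:skein}) to these $m^2$ crossings in turn. Smoothing a crossing between an up strand and a down strand produces a cap followed by a cup. So $\Theta_m$ is built from
\[
G=v^{2m^2}t^{-2m^2}\Delta
\]
and finitely many shifts of tangles $UU'$, where $U'$ goes from $\epsilon_m$ to $\epsilon_{m-1}$ and $U$ goes back. Smoothing the crossings of $G^l$ creates no circles, so $G^l$ has depth $2ml\geq2l$.

The tangles $\Theta_mU$ and $U\Theta_{m-1}$ are isotopic. Expanding the factors of $\Theta_m^n$ from right to left, we find that $\Theta_m^n$ is built from $G^n$ and from shifts of
\[
U\,\Theta_{m-1}^{\,n-1-l}\,U'G^l,\qquad 0\leq l<n .
\]
Here $U$, $U'$ and the shifts come from a finite list depending only on $m$. By induction, expand $\Theta_{m-1}^{n-1-l}$ into terms $T$. The resulting term $UTU'G^l$ has depth at least $\operatorname{depth}(T)+2l-c$, with $c$ depending only on $m$. If $T$ is split, so is this term. Otherwise its depth is at least $2(n-1-l)-C_{m-1}+2l-c$.
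\end{proof}

\subsection{The projector}
A {\it Bott-Samelson web} is a composite of the webs $B_1,\dots,B_{m-1}$ on $m$ up strands, where $B_l$ is $B$ placed on strands $l$ and $l+1$. Let $\cup_m$ be $m$ nested cups, viewed as a tangle from the empty sequence to $\epsilon_m$. Put
\[
W=\bigoplus_V(V\boxtimes1)\,\cup_m,\qquad \A=\End(W),
\]
where $V$ runs over Bott-Samelson webs with at most $\binom m2$ thick edges.

Let $W^\vee$ be the reflection of $W$, shifted by $v^mq^{-m}$. The standard foams give a degree zero unit $1\to W^\vee W$ and counit $WW^\vee\to1$ satisfying the zigzag identities. The closed web $W^\vee W$ evaluates to $\A$. Following \cite{Ro,Ho}, form the bar complex of the counit,
\[
\Pi=\big(\cdots\to(WW^\vee)^3\to(WW^\vee)^2\to WW^\vee\big),
\]
with its last entry in homological degree $0$. Let $\Pi^c$ be the cone of the counit $\Pi\to1$.

In each homological degree, $\Pi$ and $\Pi^c$ are finite sums of terms, and {\it all these terms have non-negative depth}. Indeed, a summand of $(WW^\vee)^{l+1}$ has $\alpha=m(l+1)$ and $s=ml$.

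\begin{lemma}\label{lem:kill}
If $T$ is a tangle from $\epsilon_m$ to the empty sequence, then $T\Pi^c$ is contractible.
\end{lemma}

\begin{proof}
Consider the bounded complexes $X$ for which $X\Pi^c$ is contractible. This class is closed under shifts, sums, summands and cones. It contains $W^\vee$, since the unit provides a contracting homotopy. Resolving crossings, we see that it contains any positive permutation braid on the up strands followed by nested caps. It also contains the union of such a tangle with a split unlink.

Crossing changes turn any $T$ into a descending diagram isotopic to one of these. The smoothings that arise have fewer crossings, so the lemma follows from (\ref{eq:skein}) by induction on the number of crossings.
\end{proof}

\subsection{Absorbing twists}
Let $\epsilon=\epsilon_m$, let $\epsilon'$ be any sequence, and set
\[
\beta=(\Theta_{\epsilon'}^{-1}\boxtimes1)\,\Theta_{\epsilon'\epsilon},\qquad \widetilde W=1_{\epsilon'}\boxtimes W .
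\]
A box on the up strands of $\epsilon$ slides through $\beta$. Moreover, $\beta(1\boxtimes\cup_m)$ is isotopic to $1\boxtimes\cup_m$.

We will need to slide webs, and not only braids, naturally with respect to all foams. Related statements for Soergel bimodules appear in \cite{LMRSW,SW}. Below we omit identity strands from the notation.

\begin{lemma}\label{lem:natural}
There is a homotopy equivalence $\tau:\widetilde W\to\beta\widetilde W$ of degree zero such that $(\beta g)\circ\tau\simeq\tau\circ g$ for every $g\in\A$.
\end{lemma}

\begin{proof}
By bending the down strands, every foam between summands of $W$ comes from a foam $g:V\to V'$ between Bott-Samelson webs. It is therefore enough to find homotopy equivalences $\sigma_V:\beta V\to V\beta$ that commute with all such $g$ up to homotopy. Composing them with the isotopy map for $\beta(1\boxtimes\cup_m)$ then gives $\tau$. By (E1) we may work equivariantly and specialize afterwards.

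Let $X_l$ be the positive crossing on strands $l$ and $l+1$. Ignoring shifts, (\ref{eq:cross}) gives an exact triangle
\begin{equation}\label{eq:tri}
I\to X_l\to B_l\to I .
\end{equation}
By (E3), $\sigma_I$ and $\sigma_{X_l}$ commute with the first map. Complete them to a morphism of triangles. The third component is a homotopy equivalence $\sigma_{B_l}:\beta B_l\to B_l\beta$. For a Bott-Samelson web $V$, define $\sigma_V$ by composing these maps.

Since $\beta$ is invertible, the homotopy classes of maps $\beta V\to V'\beta$ form a morphism space between webs. This space is free by (E1). Thus it suffices to check that $\sigma$ commutes with $g$ over the fraction field of $R$.

Over this field, split (\ref{eq:tri}) according to the colors at the endpoints. The projections commute with $\sigma$ up to homotopy, because dots slide along $\beta$ to the outer boundary, where they are central. For each coloring, one of the three objects in (\ref{eq:tri}) vanishes:
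\begin{itemize}
\item If the colors at the top and bottom differ, then $I$ vanishes.
\item If they agree, and strands $l$ and $l+1$ have different colors, then $X_l$ vanishes, since dots slide through a crossing.
\item In the remaining case $B_l$ vanishes, by (E2).
\end{itemize}
So each non-zero summand of $B_l$ is isomorphic, through a map in (\ref{eq:tri}), to a summand of $I$ or of $X_l$.

It follows that $V$ is a retract of a sum $T$ of shifted braid complexes, by maps $\iota:V\to T$ and $\pi:T\to V$ which commute with $\sigma$. Choose $\iota'$ and $\pi'$ for $V'$ in the same way. Then $g\simeq\pi'(\iota'g\pi)\iota$. The middle factor is a map between sums of braid complexes, so it commutes with $\sigma$ by (E3). Hence so does $g$.
\end{proof}

An {\it environment} $E$ is a closed diagram with one empty box. We allow it to contain other boxes filled by projectors, and Koszul complexes at marked points outside all boxes. Write $E[X]$ for the complex of graded vector spaces obtained by putting $X$ in the empty box.

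\begin{proposition}\label{prop:absorb}
For every environment $E$ and every $n\in\Z$, the complexes $E[\beta^n(1\boxtimes\Pi)]$ and $E[1\boxtimes\Pi]$ have isomorphic bigraded homology.
\end{proposition}

\begin{proof}
Powers of $\beta$ can be made part of the environment, so it is enough to treat $n=1$. The complexes
\[
Z=E[1\boxtimes WW^\vee],\qquad Z'=E[\beta(1\boxtimes WW^\vee)]
\]
are complexes of $\A$-bimodules, with $\A$ acting on the left through $W$ and on the right through $W^\vee$. Since $W^\vee W$ evaluates to $\A$, the two complexes in the statement are the Hochschild complexes of $\A$ with coefficients in $Z$ and in $Z'$. We show that $Z$ and $Z'$ are isomorphic in the derived category of bimodules.

The complex $\Hom(\widetilde W,\beta\widetilde W)$ is also a complex of $\A$-bimodules. Because $\beta\widetilde W\simeq\widetilde W$, its homology lies in homological degree zero. Let $M$ be the subcomplex consisting of all elements of negative homological degree, together with the degree zero cycles homotopic to $\tau g$ for some $g\in\A$. By Lemma \ref{lem:natural}, $M$ is a sub-bimodule. The map $M\to\A$ sending such a cycle to $g$ is a quasi-isomorphism of bimodules.

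Applying elements of $M$ to $Z$ gives the first of two bimodule maps
\[
Z'\longleftarrow M\otimes^{L}_{\A}Z\longrightarrow\A\otimes^L_{\A}Z\simeq Z .
\]
The second is a quasi-isomorphism. For the first, note that $g\mapsto\tau g$ is a quasi-isomorphism $\A\to M$ of right modules. The composite $\A\otimes_\A^LZ\to M\otimes^L_\A Z\to Z'$ is the map induced by $\tau$, and $\tau$ is a homotopy equivalence. So the first map is a quasi-isomorphism as well.
\end{proof}

\section{The HOMFLY-PT homology of $Y_k$}

\subsection{The stable range}
Fix a diagram of a null-homologous link $L\subset S^3\setminus c$. Draw a box on the strands through each $D_p$, and mark a point on each component of $L$ outside the boxes. Let $E[X_1,\dots,X_k]$ be the $\gl_N$ complex with $X_p$ in the $p$-th box and with the Koszul complex of $x^e$ at each marked point. If every $X_p$ is $\Theta^{n_p}$, its homology is $H_{N,e}(L(\n))$.

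\begin{proposition}\label{prop:stable}
There is a constant $C$, depending only on the diagram, with the following property. Fix $e$, fix $\n$ with all $n_p\geq n$, and fix $(h,i,j)$ with $j<2n-C$ or $h>C-2n$. Then, for all sufficiently large $N$, the homology of $E[X_1,\dots,X_k]$ in bidegree $(h,i+Nj)$ is the same for all choices of $X_p\in\{\Theta^{n_p},\Pi\}$.
\end{proposition}

\begin{proof}
It suffices to change the entry of one box, say the $p$-th. By Proposition \ref{prop:absorb} with $\epsilon'$ empty, we may use $\Theta^{n_p}\Pi$ there in place of $\Pi$. The map $\Theta^{n_p}\Pi\to\Theta^{n_p}$ then induces a map between the two complexes. Its cone has $\Theta^{n_p}\Pi^c$ in the $p$-th box.

Expand all full twists in this cone by Lemma \ref{lem:twist}. A split term in the $p$-th box gives a contractible complex, by Lemma \ref{lem:kill}. Every other term in that box has depth at least $2n-C_m$. The terms in the other boxes have depth bounded below independently of $\n$, and the terms of $\Pi$ and $\Pi^c$ have non-negative depth. The Koszul complexes contribute only shifts by powers of $q^{2e}t^{-1}$.

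Hence the cone is built from contractible complexes and from complexes made of closed terms of depth at least $2n-C'$, where $C'$ depends only on the diagram. Only finitely many of these terms meet homological degrees $h-1$ and $h$, and their list is independent of $N$.

By Lemma \ref{lem:depth}, the cone has no homology above homological degree $C'-2n$. In homological degrees $h-1$ and $h$, it has none below quantum degree $N(2n-C')-c$, with $c$ independent of $N$. If $j<2n-C'$, this bound exceeds $i+Nj$ for large $N$. So we may take $C=C'+1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $(h,i,j)$ and $\n$ be as in Proposition \ref{prop:stable}. Together with Lemma \ref{lem:largeN}, that proposition gives
\begin{equation}\label{eq:key}
\H^{h,i,j}(L(\n))\cong H^{h,\,i+Nj}\big(E[\Pi,\dots,\Pi]\big)
\end{equation}
for large $e$ and then large $N$. The right side does not involve $\n$. Any two choices of $\n$ can be compared using the same $e$ and $N$, and (1) follows.

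For (2), we go through the moves of Section \ref{sec:moves}. An isotopy in $S^3\setminus c$ does not change $L(\n)$. Move B changes one $n_p$ by $\pm1$, which has no effect by (1).

Move A inserts the braid $\Theta_{\epsilon'\epsilon}(1\boxtimes\Theta_\epsilon)^{-1}$, or its inverse, above a box. Here $\epsilon'$ is one strand, so $\Theta_{\epsilon'\epsilon}=\beta$. Proposition \ref{prop:absorb}, applied once with this $\epsilon'$ and once with $\epsilon'$ empty, shows that the right side of (\ref{eq:key}) is unchanged.

For Move C, take all $n_p$ equal to a large $n$. The two links in $S^3$ to be compared agree outside a region where they are
\[
\Theta_{\epsilon'}^n\boxtimes\Theta_\epsilon^n
\qquad\text{and}\qquad
\Theta_{\epsilon'\epsilon}^n\,(1\boxtimes\Theta_\epsilon^n).
\]
Apply Proposition \ref{prop:stable} to each diagram, replacing only the box containing $\Theta_\epsilon^n$ by $\Pi$. (In the second diagram, conjugating by a fixed braid puts $\epsilon'\epsilon$ in the standard order.) We are left with
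\[
\Theta_{\epsilon'}^n\boxtimes\Pi
\qquad\text{and}\qquad
(\Theta_{\epsilon'}^n\boxtimes1)\,\beta^n\,(1\boxtimes\Pi).
\]
These give isomorphic homology by Proposition \ref{prop:absorb}, and Lemma \ref{lem:largeN} transfers the isomorphism to $\H$. Finally, a link in a ball can be placed away from the disks, and then $L(\n)=L$. This proves (2).

For (3), Lemma \ref{lem:twist} builds the complex of $L(\n)$ from closed terms whose depth is bounded below independently of $\n$. By Lemmas \ref{lem:depth} and \ref{lem:largeN}, the degrees $j$ occurring in $\H(L(\n))$ have a common lower bound. By (1), the polynomials $P_{L(\n)}$ therefore converge in $\Q(q)((v))$. Their limit $P^\infty_L$ is the Euler characteristic of $\H(Y_k,L)$, and it is an isotopy invariant by (2).

A skein triple in $Y_k$ can be placed in $S^3\setminus c$ with its crossing away from the disks. So $P^\infty$ satisfies the HOMFLY-PT skein relation. Assign $a^{w(L)}P_L^\infty$ to each null-homologous framed link, and $0$ to all other links. This defines a linear functional on the skein module which takes the value $1$ on the empty link. By Theorem \ref{thm:GZ}, it equals $f$. \qed

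\medskip
Let $\mathit{Kh}(Y_k,L)$ denote the rational Khovanov homology of Rozansky and Willis, and let $\bar L$ be the mirror image of $L$.

\begin{corollary}\label{cor:Kh}
For every null-homologous $L\subset Y_k$,
\[
\dim\mathit{Kh}^{h,-d}(Y_k,\bar L)\ \leq\sum_{i+2j=d}\dim\H^{h,i,j}(Y_k,L).
\]
\end{corollary}

\begin{proof}
In a fixed homological degree, $\mathit{Kh}(Y_k,\bar L)$ is computed by inserting sufficiently many right-handed full twists into $\bar L$ \cite{Wi,MMSW}. The resulting link is the mirror image of $L(\n)$, so the left side is $\dim H_2^{h,d}(L(\n))$. By Theorem \ref{thm:main}(1), all of $\H^{h,*,*}(L(\n))$ is stable for large $\n$. Now apply (\ref{eq:ss}) with $N=2$.
\end{proof}

\subsection{Computation}

\begin{example}
Let $L\subset S^1\times S^2$ consist of two oppositely oriented parallel copies of $S^1\times\mathit{pt}$. This is the link $A_1A_{-1}$ of \cite{LR}, and $\widetilde F_L=1$. Here $m=1$ and $\A=\Q[x]/x^N$. Before the Koszul factors are added, $E[\Pi]$ is the Hochschild complex of $\A$. The periodic resolution of $\A$ reduces this complex to
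\[
\A\ \xleftarrow{\ 0\ }\ q^2\A\ \xleftarrow{Nx^{N-1}}\ v^2\A\ \xleftarrow{\ 0\ }\ v^2q^2\A\ \xleftarrow{Nx^{N-1}}\ \cdots ,
\]
and both marked points act by $x$.

For $N>e$, the first Koszul factor replaces each copy of $\A$ by $(1+t^{-1}v^2)\,\Q[x]/x^e$, on which $x^{N-1}$ acts as zero. The second factor only adds a copy shifted by $q^{2e}t^{-1}$, which disappears as $e\to\infty$. By (\ref{eq:key}), the Poincar\'e series of $\H(Y_1,L)$ is
\[
\frac{(1+t^{-1}q^2)(1+t^{-1}v^2)}{(1-q^2)(1-t^{-2}v^2)} .
\]
At $t=-1$ this equals $1$. Thus the homology occupies infinitely many $a$-degrees, although its Euler characteristic is a Laurent polynomial.
\end{example}

\section{Legendrian links}

By Gompf \cite{G}, a Legendrian link in $Y_k$ has a front diagram in standard form. The front is drawn in a rectangle, and $k$ bundles of strands leave the right side and re-enter on the left. For a null-homologous link, $\tb$ is the writhe minus the number of right cusps. The rotation number $r$ is half the number of downward cusps minus half the number of upward cusps.

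\begin{lemma}\label{lem:front}
Let $L\subset Y_k$ be a null-homologous Legendrian link in standard form. If all $n_p\geq1$, then $L(\n)$ has a Legendrian representative in $S^3$ with the same $\tb$ and $r$ as $L$.
\end{lemma}

\begin{proof}
Join the two ends of the $p$-th bundle by vertically shifted copies of a Legendrian arc that passes above the rectangle and has $n_p$ right cusps and $n_p$ left cusps. The arcs for different $p$ can be nested, so that they do not cross. The copies of each cusp form a left-handed half twist, so the resulting link is $L(\n)$.

Suppose the bundle has $m$ strands in each direction. Each full twist has writhe $2m^2-2m(m-1)=2m$ and comes with $2m$ right cusps, so $\tb$ is unchanged. Half of the copies of each cusp are oriented upward and half downward, so $r$ is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Leg}]
Consider the representative of $L(\n)$ from Lemma \ref{lem:front}. Its two transverse push-offs have self-linking numbers $\tb(L)\pm r(L)$. By Bennequin \cite{Be}, each is a closed braid whose self-linking number is $w-b$, where $w$ is the writhe and $b$ is the number of strands. The complex defining $\H$ for such a braid lies in degrees $w-b\leq j\leq w+b$. So $\H(L(\n))$ vanishes for $j<\tb(L)+|r(L)|$. Letting $\n$ grow gives the first inequality.

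For the second, view $\natural^kS^1\times B^3$ as the complement in $B^4$ of pushed-in copies of the disks $D_p$. The twist about each standard sphere extends over this manifold. Hence $L(\n)$ bounds a surface in $B^4$ diffeomorphic to $\Sigma$. Since this surface has no closed components, it gives a non-zero class of quantum degree $-(N-1)\chi(\Sigma)$ in the equivariant homology of $L(\n)$ \cite[Theorem A]{MWW2}.

The equivariant complex is homotopy equivalent to a complex of free $R$-modules generated by $H_N(L(\n))$, and $R$ is non-negatively graded. So $H_N(L(\n))$ is non-zero in some quantum degree at most $-(N-1)\chi(\Sigma)$. By (\ref{eq:ss}), $\H(L(\n))$ is non-zero in some degree with
\[
i+Nj\leq-(N-1)\chi(\Sigma).
\]
For fixed $\n$ the degree $i$ is bounded below, so taking $N$ large forces $j\leq-\chi(\Sigma)$. For large $\n$, all degrees with $j\leq-\chi(\Sigma)$ are stable. Therefore $j_{\min}(L)\leq-\chi(\Sigma)$.

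When $k=1$, the coefficient of $a^{-\tb(L)}$ in $\widetilde F_L$ is $R^2_L(z)$ by \cite[Corollary 4.5]{LR}. The last assertion now follows from Theorem \ref{thm:main}(3).
\end{proof}

\end{document}
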